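\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amscd,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

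\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tK}{\widetilde{\mathbb{K}}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title{Sharp comparison theorems for deformations of good quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the equivariant deformations of an affine scheme acted on by a linearly reductive group with the deformations of a good quotient of an open subset. We determine the relative obstruction space, in any characteristic. The resulting criterion contains the comparison theorem of Christophersen and Kleppe, and for complete intersections its condition for smoothness is also necessary. For Fano quotients and affine $\QQ$-Gorenstein quotients of varieties with Gorenstein $1$-rational singularities we replace all cohomological hypotheses by sharp bounds on codimensions. This extends the rigidity theorems of Altmann and Totaro from tori to reductive groups.
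\end{abstract}

\maketitle

\section{Introduction}

Suppose that a linearly reductive group $G$ acts on $Y=\Spec S$ and that $\pi\colon X'\to X$ is a good quotient of an invariant open subset $X'\subseteq Y$. An equivariant deformation of $S$ restricts to $X'$ and descends to $X$, so there is a comparison morphism $\Def^G_S\to\Def_X$. If it is smooth, every deformation of $X$ can be written down by perturbing the equations of $S$. If it is an isomorphism, the two deformation problems are the same. One would like to know when this happens.

For finite groups and for the $\Proj$ construction the answers go back to Schlessinger (\cite{Sc71}, \cite{Sc73}) and Kleppe (\cite{Kl}). Christophersen and Kleppe studied the general case. Their main theorem \cite[Theorem 5.19]{CK} assumes characteristic $0$, a depth condition and six vanishing conditions, some on $X$ and some on $S$. They note that it is less precise than their result on Hilbert functors, and they leave open what the right hypotheses are. Their guide is Altmann's theorem that a $\QQ$-Gorenstein affine toric variety is rigid if it is smooth in codimension $2$ and simplicial in codimension $3$ (\cite[6.5]{Al}). Totaro proved the same for toric Fano varieties (\cite[Theorem 5.1]{To}).

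In this paper we give two answers. Let $Z\subset X$ be a closed set outside which $\pi$ is a smooth geometric quotient with finite isotropy. Let $W$ be the complement of $\pi^{-1}(X\setminus Z)$ in $Y$, and let $F\subseteq W$ be the locus where the isotropy Lie algebra is non-zero.

The first answer is cohomological and holds in any characteristic. We show that the comparison is governed by the cotangent cohomology of the stack $[Y/G]$ with support in $W$. The criterion is Theorem \ref{general}, and Theorem \ref{explicit} states it in terms of $S$-modules. Its hypotheses are strictly weaker than those of \cite{CK}. If $(T^2_S)^G=0$, for instance if $S$ is a complete intersection, the condition for smoothness is necessary as well as sufficient. One consequence is that $\Def^G_S\simeq\Def_X$ whenever
$$\depth_WS\ge3\quad\text{and}\quad\depth_FS\ge4 .$$
Neither number can be lowered.

The case $\codim W=2$ is harder, and it occurs already in the theorems of Altmann and Totaro. Our second answer, Theorem \ref{main}, covers it. Let $Y$ be Gorenstein with $1$-rational singularities, for instance smooth, and let $\codim W\ge2$. Suppose that $X$ is Fano, or affine and $\QQ$-Gorenstein. Then $\Def^G_S\simeq\Def_X$ provided
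$$\codim Z\ge3,\qquad\codim\pi(F\cap X')\ge4,\qquad\codim F_a\ge4 ,$$
where $F_a\subseteq Y$ is the set of points fixed by a subgroup isomorphic to $\Ga$. None of the six vanishing conditions is assumed. For toric varieties the first two inequalities are Altmann's conditions, and for a quasitorus the third is empty. We show by examples that each of the three bounds is sharp and that rational singularities do not suffice.

The closest work apart from \cite{CK} concerns special classes of quotients. Ilten and Robins compare locally trivial deformations of $\QQ$-factorial toric varieties with invariant deformations of the Cox torsor (\cite{IR}). De Fernex and Hacon prove that Cox rings of terminal $\QQ$-factorial Fano varieties vary flatly in families over a curve (\cite{dFH}). Smooth quiver moduli are shown to be rigid under ample stability hypotheses in \cite{BBFPR} and \cite{BP}, by means of Teleman's quantization theorem (\cite{Te}). We also use Teleman's theorem, together with his observation that it suits exterior powers of the cotangent complex. We apply it to logarithmic forms on a Kirwan resolution of $Y$, which lets us allow both singular $Y$ and strictly semistable points. The use of logarithmic forms and higher rational singularities in deformation theory follows Friedman and Laza (\cite{FL}).

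We end with rigidity results. In particular the moduli space of $n\ge d+3$ ordered points in $\PP^d$ is rigid if and only if $n\ne6$.

The ground field $k$ is algebraically closed. In Sections \ref{ratsec}, \ref{gitsec}, \ref{antisec} and \ref{appsec} it has characteristic $0$.

\section{Preliminaries}

\subsection{Cotangent cohomology}
Schemes are of finite type over $k$. For a closed subset $C$ of a scheme $V$ we write $\Ext^i_C$ for $\Ext$ with support in $C$. If $\LL_V$ is the cotangent complex, put $T^i_V=\Ext^i(\LL_V,\CO_V)$ and $T^i_C(V)=\Ext^i_C(\LL_V,\CO_V)$. We write $T^i_S$ if $V=\Spec S$. The inequality $\depth_C\CF\ge d$ means that $\CH^i_C(\CF)=0$ for $i<d$. Depth along the empty set is infinite, and so is its codimension.

\begin{lemma}\label{depth}
Let $\CF$ be a coherent sheaf on $V$ and $\CK$ a complex with coherent cohomology.
\begin{itemize}
\item[\textup{(i)}] If $\CH^j(\CK)=0$ for $j>0$ and $\depth_C\CF\ge d$, then $\Ext^i_C(\CK,\CF)=0$ for $i<d$ and $\Ext^d_C(\CK,\CF)=\Hom(\CH^0(\CK),\CH^d_C(\CF))$.
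\item[\textup{(ii)}] Suppose $\CH^j(\CK)=0$ for $j>1$ and put $B=C\cap\Supp\CH^1(\CK)$. If $\depth_C\CF\ge3$ and $\depth_B\CF\ge4$, then $\Ext^i_C(\CK,\CF)=0$ for $i\le2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\Ext^i_C(\CK,\CF)=\Ext^i(\CK,R\underline{\Gamma}_C\CF)$. For (ii) use the triangle $\tau_{\le0}\CK\to\CK\to\CH^1(\CK)[-1]$. The last term contributes $\Ext^{i+1}_B(\CH^1(\CK),\CF)$, so (i) applies to both outer terms.
\end{proof}

When a linearly reductive group $G$ acts, all complexes and maps below are equivariant. The $\Ext$ groups are then rational $G$-modules, and taking invariants preserves exact sequences.

\subsection{Deformation functors}
Our functors are defined on local Artin $k$-algebras with residue field $k$. We write $\Def_X$ for the deformations of a scheme $X$, and $\Def^G_S$ for the deformations of an algebra $S$ together with its $G$-action. Along a small extension with kernel $k$, the obstruction to lifting a deformation of $X$ lies in $T^2_X$. The liftings form a torsor under $T^1_X$, and the automorphisms of a lifting form $T^0_X$. The same holds for $\Def^G_S$ with the groups $(T^i_S)^G$, and these structures are functorial. See \cite{Il} and \cite{Ri}.

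\subsection{$1$-rational singularities}\label{ratsec}
Let $V$ be a normal variety and $f\colon\widetilde V\to V$ a resolution. Suppose that $f$ is an isomorphism outside a closed set $B$ of codimension at least $2$ and that $E=f^{-1}(B)$ is a simple normal crossing divisor. Following \cite{SVV}, we say that $V$ has \emph{$1$-rational singularities} if $\codim\Sing V\ge4$ and
$$R^if_*\CO_{\widetilde V}=R^if_*\Omega^1_{\widetilde V}(\log E)=0\quad\text{for }i>0 .$$
This depends neither on $f$ nor on $B$. Indeed, with $p=\dim V-1$, the complex $Rf_*\Omega^1(\log E)$ is Grothendieck dual to $Rf_*\Omega^p(\log E)(-E)$. The latter is the Du Bois complex $\underline\Omega^p_V$, because $\underline\Omega^p_B=0$ (\cite[Proposition 2.2]{SVV}). Smooth varieties are $1$-rational, as are finite quotient singularities that are smooth in codimension $3$.

\subsection{Semistable loci}\label{gitsec}
Let $G$ be reductive and let $V$ be a $G$-variety which is projective over an affine variety. Let $\CL$ be an ample linearized $\QQ$-line bundle. We write $V^{ss}$ and $V^s$ for the semistable and stable loci, where stable points are required to have finite isotropy. We need two known results.

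\begin{theorem}[\cite{Ki}, \cite{Re}, {\cite[Theorem 2.11 and Section 3]{ER}}]\label{kirwan}
Let $h\colon V_1\to V$ be the blow-up of an invariant ideal, with exceptional divisor $D$. For small rational $\epsilon>0$ the bundle $h^*\CL(-\epsilon D)$ is ample and
$$h^{-1}(V^s)\subseteq V_1^s\subseteq V_1^{ss}\subseteq h^{-1}(V^{ss}).$$
If $V^{ss}$ is smooth and $V^s\neq\emptyset$, then finitely many such blow-ups, with centres consisting of points with infinite isotropy, make every semistable point stable.
\end{theorem}

Now let $V$ be smooth and $V^{ss}\ne\emptyset$. The unstable locus is the union of the smooth Kempf--Ness strata, see \cite[Section 2]{HL}. A stratum $\Sigma$ comes with a one-parameter subgroup $\lambda$ and a set $\Sigma_0\subseteq\Sigma$ of $\lambda$-fixed points. For $z\in\Sigma_0$ the weight of $\lambda$ on $\CL_z$ is negative, and the normal space of $\Sigma$ sits in an exact sequence
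\begin{equation}\label{normal}
0\to\fg_{<0}\to(T_zV)_{<0}\to N_{\Sigma,z}\to0 .
\end{equation}
Here $\fg$ is the Lie algebra of $G$ and the subscript denotes the part of negative weight. Let $\eta>0$ be the weight of $\det N^\vee_{\Sigma,z}$.

\begin{theorem}[\cite{Te}, {\cite[Theorem 3.29]{HL}}]\label{teleman}
Let $\CF$ be a bounded complex of equivariant vector bundles on $V$. Suppose that for every stratum and every $z\in\Sigma_0$ the weights of $\lambda$ on the cohomology of $\CF\otimes k(z)$ are less than $\eta$. Then $H^i_{V\setminus V^{ss}}(V,\CF)^G=0$ for all $i$.
\end{theorem}

\section{$G$-quadruples}

\subsection{Definitions}
We use the setting of \cite[Definition 3.2]{CK}. Let $G$ be a smooth linearly reductive group. A \emph{$G$-quadruple} $(X,Z,S,J)$ consists of the following data.
\begin{itemize}
\item[(i)] A finitely generated $k$-algebra $S$ with $G$-action. We put $Y=\Spec S$.
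\item[(ii)] An ideal $J$ such that $X'=Y\setminus V(J)$ is invariant, and a good quotient $\pi\colon X'\to X$.
\item[(iii)] A closed subset $Z\subsetneq X$ such that over $U=X\setminus Z$ the map $\pi$ is a geometric quotient and is smooth of relative dimension $\dim G$.
\end{itemize}
The further condition $\depth_JS\ge1$ of \cite{CK} will not be needed. Put
$$U'=\pi^{-1}(U),\qquad W=Y\setminus U' .$$
The isotropy groups on $U'$ are finite. We assume that they are reduced, which is automatic in characteristic $0$. Since $\pi$ is affine, $\CH^i_Z(\CO_X)=(\pi_*\CH^i_{W\cap X'}(\CO_{X'}))^G$. Hence
\begin{equation}\label{depthineq}
\depth_Z\CO_X\ge\depth_WS .
\end{equation}

\subsection{The Euler complex}
The action of $\fg$ by derivations gives the Euler map $e\colon\Omega^1_S\to S\otimes\fg^*$. In \cite{CK} it is considered on $X'$. We use it on all of $Y$ and put
$$\Omega^h=\ker e,\qquad Q=\coker e,\qquad F=\Supp Q .$$
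The fibre of $Q$ at a point $y$ is the dual of the isotropy Lie algebra $\fg_y$. Thus $F\subseteq W$.

\begin{definition}
The \emph{Euler complex} $\KK$ is defined by the triangle
\begin{equation}\label{triangle}
\KK\to\LL_Y\xrightarrow{e}\CO_Y\otimes\fg^* .
\end{equation}
It is the pull-back to $Y$ of the cotangent complex of $[Y/G]$. If $V\subseteq Y$ is open and $C\cap V$ is closed in $V$, both invariant, we put
$$\TT^i_C(V)=\Ext^i_{C\cap V}(\KK|_V,\CO_V)^G,\qquad\TT^i_C=\TT^i_C(Y).$$
\end{definition}

We have $H^0(\KK)=\Omega^h$ and $H^1(\KK)=Q$, and there is no higher cohomology. Since $Y$ is affine, \eqref{triangle} shows that $T^i_S\to\Ext^i(\KK,\CO_Y)$ is bijective for $i\ge1$ and surjective for $i=0$.

The map $e$ kills differentials of invariant functions. So $L\pi^*\LL_X\to\LL_{X'}$ lifts to a map
\begin{equation}\label{pull}
L\pi^*\LL_X\to\KK|_{X'},
\end{equation}
and the lift is unique for degree reasons. On $U'$ the map $\LL_{U'/U}=\Omega^1_{U'/U}\to\CO\otimes\fg^*$ is a surjection of vector bundles of the same rank. Therefore \eqref{pull} is an isomorphism on $U'$.

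Adjunction gives $\Ext^i(L\pi^*\LL_X,\CO_{X'})^G=T^i_X$, and likewise with supports. Restricting to $X'$ and composing with \eqref{pull} we obtain maps
$$\phi^i\colon(T^i_S)^G\to T^i_X,\qquad\rho^i\colon\TT^i_W\to T^i_Z(X)$$
and a commutative diagram with long exact rows
\begin{equation}\label{ladder}
\begin{CD}
T^{i-1}_U@>>>\TT^i_W@>>>\Ext^i(\KK,\CO_Y)^G@>>>T^i_U@>>>\TT^{i+1}_W\\
@|@VV\rho^iV@VVV@|@VV\rho^{i+1}V\\
T^{i-1}_U@>>>T^i_Z(X)@>>>T^i_X@>>>T^i_U@>>>T^{i+1}_Z(X).
\end{CD}
\end{equation}
The middle arrow is $\phi^i$ for $i\ge1$, and it has the same image as $\phi^0$ for $i=0$.

\section{The comparison morphism $\Def^G_S\to\Def_X$}

Fix a $G$-quadruple. The comparison morphism restricts a deformation of $S$ to $X'$ and takes invariants. It induces the maps $\phi^i$ on automorphisms, liftings and obstructions.

\subsection{The standard criterion}
The following argument is the one in the proof of \cite[Lemma 5.1]{CK}. It does not depend on the characteristic.

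\begin{lemma}\label{standard}
Suppose $\phi^1$ is surjective. If $\phi^2$ is injective or $\Def^G_S$ is unobstructed, then $\Def^G_S\to\Def_X$ is smooth. If in addition $\phi^0$ is surjective and $\phi^1$ is injective, it is an isomorphism.
\end{lemma}
\begin{proof}
Let $B\to A$ be a small extension, $S_A$ an equivariant deformation and $X_B$ a lifting of its quotient. The obstruction to lifting $S_A$ is killed by $\phi^2$, so under either hypothesis a lifting exists. Since $\phi^1$ is surjective, we can alter the lifting so that its quotient is $X_B$. This proves smoothness, and hence surjectivity.

For injectivity we show by induction on the length of the base that an isomorphism between the quotients of two deformations is induced by an equivariant isomorphism. Suppose the latter has been found over $A$. The obstruction to extending it to $B$ lies in $\ker\phi^1=0$. As $\phi^0$ is surjective, an extension can be corrected so as to induce the given isomorphism.
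\end{proof}

\subsection{Results}

\begin{theorem}\label{general}
Let $(X,Z,S,J)$ be any $G$-quadruple. If
\begin{itemize}
\item[\textup{(i)}] $\rho^1$ is surjective and $\rho^2$ is injective,
\end{itemize}
then $\Def^G_S\to\Def_X$ is smooth. If in addition
\begin{itemize}
\item[\textup{(ii)}] $\rho^0$ is surjective and $\rho^1$ is injective,
\end{itemize}
then it is an isomorphism. Each of \textup{(i)} and \textup{(ii)} is equivalent to the same condition with $\phi$ in place of $\rho$. If $(T^2_S)^G=0$, then \textup{(i)} is also necessary for smoothness.
\end{theorem}
\begin{proof}
Every third vertical arrow in \eqref{ladder} is an identity. By the Four Lemma, $\rho^i$ is surjective and $\rho^{i+1}$ injective if and only if $\phi^i$ is surjective and $\phi^{i+1}$ injective. Now apply Lemma \ref{standard}. For the last statement, a smooth morphism is surjective on tangent spaces, and $\phi^2$ is injective if its source is zero.
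\end{proof}

\begin{remark}
Put $\CS=\pi_*\CO_{X'}$ and $\mathcal Q=\pi_*(Q|_{X'})$. To obtain smoothness, \cite[Theorem 5.19]{CK} assumes $\depth_Z\CS\ge2$ and the vanishing of
\begin{gather*}
\sHom_\CS(\mathcal Q,\CH^2_Z(\CS))^G,\quad H^0(X,\mathcal{E}xt^2_\CS(\Omega^1_{\CS/\CO_X},\CS)^G),\quad H^2(X,(\CS\otimes\fg)^G),\\
T^1(S/k;H^1_J(S))^G,\quad\Der_k(S,H^2_J(S))^G .
\end{gather*}
To obtain an isomorphism it also assumes the vanishing of $H^1(X,(\CS\otimes\fg)^G)$ and $\Der_k(S,H^1_J(S))^G$. The proof there deduces from these the conditions (i) and (ii) for $\phi$. So that theorem is contained in Theorem \ref{general}.
\end{remark}

Suppose now that $\depth_WS\ge2$. Since $Q$ is supported in $W$, the triangle $\tau_{\le0}\KK\to\KK\to Q[-1]$ and Lemma \ref{depth}(i) give $\TT^1_W=\Ext^2_S(Q,S)^G$ and an exact sequence
\begin{equation}\label{t2seq}
0\to\Ext^3_S(Q,S)^G\to\TT^2_W\to\Hom_S(\Omega^h,H^2_W(S))^G\xrightarrow{\delta}\Ext^4_S(Q,S)^G .
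\end{equation}
Let $P\subseteq\Hom_S(\Omega^h,H^2_W(S))^G$ consist of the maps whose restriction to $X'$ kills $du$ for every local section $u$ of $\CO_X$. If $\depth_Z\CO_X\ge3$, then $P$ is the whole space.

\begin{theorem}\label{explicit}
Let $(X,Z,S,J)$ be a $G$-quadruple with $\depth_WS\ge2$. If
\begin{itemize}
\item[\textup{(i)}] $\Ext^3_S(Q,S)^G=0$ and $\delta$ is injective on $P$,
\end{itemize}
then $\Def^G_S\to\Def_X$ is smooth, and the converse holds when $(T^2_S)^G=0$. If in addition
\begin{itemize}
\item[\textup{(ii)}] $\Ext^2_S(Q,S)^G=0$,
\end{itemize}
then it is an isomorphism.
\end{theorem}
\begin{proof}
By \eqref{depthineq} and Lemma \ref{depth}(i) we have $T^0_Z(X)=T^1_Z(X)=0$ and $T^2_Z(X)=\Hom(\Omega^1_X,\CH^2_Z(\CO_X))$. So the two conditions of Theorem \ref{general} say that $\ker\rho^2=0$ and $\TT^1_W=0$. The map \eqref{pull} factors through $\tau_{\le0}\KK$. Hence $\rho^2$ is the map out of $\TT^2_W$ in \eqref{t2seq} followed by restriction to the forms $du$. This gives an exact sequence
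$$0\to\Ext^3_S(Q,S)^G\to\ker\rho^2\to P\xrightarrow{\delta}\Ext^4_S(Q,S)^G$$
and the result follows.
\end{proof}

\begin{corollary}\label{threefour}
If $\depth_WS\ge3$ and $\depth_FS\ge4$, then $\Def^G_S\to\Def_X$ is an isomorphism.
\end{corollary}
\begin{proof}
We have $H^2_W(S)=0$, and $\Ext^i_S(Q,S)=0$ for $i\le3$.
\end{proof}

\begin{example}\emph{Surfaces.}
Let $S$ be a standard graded Gorenstein ring of dimension $3$ with $\omega_S=S(a)$. Let $G=\Gm$ and $X=\Proj S$. Then $Q=k$, $H^2_W(S)=0$, and $\Ext^3_S(k,S)$ is a copy of $k$ in degree $a$. So $\Def^G_S\simeq\Def_X$ whenever $a\neq0$. The hypothesis $H^2(X,\CO_X)=0$ of \cite{CK} fails for every $a\ge0$. For surfaces in $\PP^3$, Theorem \ref{explicit} singles out the quartics as the only exception, in agreement with the classical result.
\end{example}

\begin{example}\label{sharp}\emph{The bounds in Corollary \ref{threefour}.}
Let $k$ have characteristic $0$. For $G=\{\pm1\}$ acting on $\mathbb A^2$ we have $F=\emptyset$ and $\depth_WS=2$. For $G=\SL_2$ acting on $2\times4$ matrices, an example from \cite{CK}, the set $W=F$ consists of the matrices of rank at most $1$ and has codimension $3$. In both cases $S$ is rigid and $X=\Spec S^G$ is a quadric cone, which is not.
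\end{example}

\begin{example}\emph{The converse needs a hypothesis.}
Let $Y$ be the union of two complementary $3$-planes in $\mathbb A^6$, let $G$ be trivial and let $X=U=Y\setminus\{0\}$. Here $H^1_W(S)=k$ and $H^2_W(S)=0$, so $\TT^1_W=\Der_k(S,k)$ and $\TT^2_W=T^1(S/k;k)\ne0$. Thus condition (i) of Theorem \ref{general} fails. But $T^1_X=0$ and the constant vector fields on the two planes span $\TT^1_W$, so $T^1_S=0$. Both functors are trivial.
\end{example}

\section{Anticanonical quotients}\label{antisec}

From now on $k$ has characteristic $0$, so $F$ is the locus of infinite isotropy. Let $F_a\subseteq F$ be the set of points whose isotropy group contains a copy of $\Ga$. It is closed, because the lines of nilpotent elements in $[\fg,\fg]$ form a projective variety. Outside $F_a$ the identity components of the isotropy groups are tori.

\subsection{Definitions}

\begin{definition}
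A $G$-quadruple is \emph{anticanonical} if $S$ is a normal Gorenstein domain, $\codim W\ge2$, and $X'$ is the semistable locus of the linearized line bundle
$$\CA=\omega_Y^{-1}\otimes\det\fg^* .$$
\end{definition}

Thus $X'$ is the union of the affine sets $Y_s=\{s\ne0\}$, where $s$ runs through the invariant sections of positive powers of $\CA$. The points of $U'$ are stable.

\begin{lemma}\label{fano}
Let $S$ be a normal Gorenstein domain and $\codim W\ge2$. Suppose $X$ is projective over an affine variety and $-K_X$ is $\QQ$-Cartier and ample. Then the quadruple is anticanonical. This applies if $X$ is Fano, and if $X$ is affine and $\QQ$-Gorenstein.
\end{lemma}
\begin{proof}
On $U'$ we have $\CA=\pi^*\omega_U^{-1}$. If $mK_X$ is Cartier and $m>0$, normality gives $\CA^m|_{X'}=\pi^*\CO_X(-mK_X)$ and $H^0(Y,\CA^m)^G=H^0(X,-mK_X)$. For $s$ in this space $X_s$ is affine. So $\pi^{-1}(X_s)$ is an affine open subset of $Y_s$ whose complement has codimension at least $2$, and hence it equals $Y_s$. The sets $X_s$ cover $X$.
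\end{proof}

In Sections \ref{torsec} and \ref{ressec} we fix an anticanonical quadruple with $\codim\Sing Y\ge4$, and we put
$$Y^\circ=Y\setminus(F\cup\Sing Y).$$
On $Y^\circ$ the complex $\KK$ is a vector bundle. We first show that, away from $F_a$, classes in $\TT^2_W$ are detected on $Y^\circ$. We then show that they vanish there.

\subsection{Points fixed by a torus}\label{torsec}

\begin{lemma}\label{torus}
Let $V\subseteq Y\setminus F_a$ be open and $C\subseteq V\setminus Y^\circ$ closed, both invariant. Then $\TT^i_C(V)=0$ for $i\le2$.
\end{lemma}
\begin{proof}
We use induction on $\dim C$. By excision and the long exact sequence for supports, we may shrink $V$ to any invariant open set which meets $C$ in a dense subset. So we may assume that $C$ is smooth and, treating the pieces separately, that $G$ permutes its components transitively. Let $c=\codim C$. If $c\ge4$ we apply Lemma \ref{depth}(ii).

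Let $c\le3$. We may assume that $V$ is smooth, that $C\subseteq F$, and that the isotropy groups have constant dimension on $C$. They are reductive, so the orbits in $C$ are affine. By Rosenlicht's theorem on generic quotients we may therefore assume that $C$ is affine.

Let $z\in C$, put $N=T_zY/\fg z$, and let $\lambda$ be a non-trivial one-parameter subgroup of $G_z$. It acts trivially on $\fg_z$. It also acts trivially on $T_zC/\fg z$. To see this, note that the $\fg_y$ form a vector bundle on $C$, and differentiate the identity $\xi(y)\cdot y=0$ for a local section $\xi$. Thus $N$ and the normal space $N_{C,z}$ have the same non-zero weights. Their sum is the weight $w$ of $\CA_z$. After inverting $\lambda$ if necessary, we have $w\le0$.

We claim that $N$ has at least two negative weights. Let $Y^+$ be the set of $y\in V$ such that $y_0=\lim_{t\to0}\lambda(t)y$ exists and lies in the component of $V^\lambda$ through $z$. It is smooth, with tangent space $(T_zY)_{\ge0}$ at $z$. So the codimension of $G\cdot Y^+$ is at most the number of negative weights of $N$, and it is enough to show $Y^+\subseteq W$. Suppose $y\in Y^+\cap U'$ and choose an invariant section $s$ of some $\CA^m$, $m>0$, with $s(y)\ne0$. In a local frame of weight $mw$ near $y_0$, the value $s(\lambda(t)y)$ is a non-zero multiple of $t^{mw}$. This forces $w=0$ and $s(y_0)\ne0$. Then $y_0\in X'$ and $\pi(y_0)=\pi(y)\in U$, which is absurd since $y_0\in F$. The claim follows.

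If $w=0$, the claim applies also to $\lambda^{-1}$ and gives $c\ge4$. Hence $w<0$. As no non-trivial $\lambda$ has weight $0$ on $\CA_z$, the group $G_z$ has dimension $1$. Two cases remain.

Suppose first that at some $z$ the space $N$ has three non-zero weights, so that $c=3$. Choose a complement $\fg'$ to $\fg_z$ in $\fg$. Near $z$, the vector field of $\lambda$ defines a section of the vector bundle $T_V/(\CO\otimes\fg')$, and $Q$ is the structure sheaf of its zero scheme. The derivative of this section at $z$ has rank $3$, so the zero scheme is $C$ near $z$. After shrinking $V$, the sheaf $Q$ is thus a line bundle on $C$. By Lemma \ref{depth}(i), $\TT^i_C(V)=0$ for $i\le1$ and
$$\TT^2_C(V)=\Hom(Q,\CH^3_C(\CO_V))^G=H^0(C,Q^{-1}\otimes\det N_C)^G .$$
This is zero, because at each point the fibre has weight $w<0$.

Otherwise, at every $z$ the non-zero weights of $N$ are negative. The groups $\TT^*_C(V)$ are the invariant hypercohomology of $\KK^\vee\otimes\CH^c_C(\CO_V)[-c]$. The sheaf $\CH^c_C(\CO_V)$ has an exhaustive filtration with quotients $\det N_C\otimes\Sym^jN_C$. The cohomology sheaves of $\KK^\vee|_C$ are vector bundles with fibres $\fg_z$ and $N$. Their tensor products with these quotients have only negative weights at each point, hence no invariant sections. Since $C$ is affine, all $\TT^i_C(V)$ vanish.
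\end{proof}

\subsection{Logarithmic forms on a resolution}\label{ressec}

\begin{lemma}\label{resolution}
There is an equivariant projective resolution $f\colon\tY\to Y$, an isomorphism over $Y^\circ$, such that $E=f^{-1}(Y\setminus Y^\circ)$ is a simple normal crossing divisor and the following holds. For some invariant $\QQ$-divisor $0\le\Delta\le E$ the bundle $\CL=f^*\CA(-\Delta)$ is ample, and its semistable locus $\tX'$ satisfies:
\begin{itemize}
\item[\textup{(i)}] all points of $\tX'$ are stable, and $f^{-1}(U')\subseteq\tX'\subseteq f^{-1}(X')$;
\item[\textup{(ii)}] the semistable locus of $\CL$ restricted to $f^{-1}(Y_s)$ is $\tX'\cap f^{-1}(Y_s)$, for every $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Resolve $Y$ equivariantly, then perform the blow-ups of Theorem \ref{kirwan}, and finally take an equivariant log resolution. All centres lie over $Y\setminus Y^\circ$. Perturbing the linearization at each step as in Theorem \ref{kirwan}, we get an ample $\CL_0=f^*\CA(-\Delta_0)$, with $\Delta_0$ effective and supported on $E$, whose semistable locus $\tX'$ satisfies (i).

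For rational $a\ge0$ the ample bundle $\CL_a=\CL_0\otimes f^*\CA^a$ has the same semistable locus. Indeed, since $\tX'\subseteq f^{-1}(X')$, products of invariant sections show that $\tX'$ is a saturated open subset of $\tY^{ss}(\CL_a)$. Its quotient is projective over $\Spec S^G$, so it is also closed in the irreducible variety $\tY^{ss}(\CL_a)/\!/G$.

Now put $\Delta=\Delta_0/(1+a)$ with $a$ large. An invariant section of a power of $\CL$ over $f^{-1}(Y_s)$ extends to $\tY$ after multiplication by a power of $s$. So (ii) follows from the previous paragraph.
\end{proof}

The vector fields coming from $\fg$ are tangent to $E$. We therefore have a complex
$$\tK=[\,\Omega^1_{\tY}(\log E)\to\CO_{\tY}\otimes\fg^*\,]$$
in degrees $0$ and $1$. Its exterior power $\Lambda^p\tK$ is the Koszul complex with $\Omega^{p-j}_{\tY}(\log E)\otimes\Sym^j\fg^*$ in degree $j$. Let $n=\dim X$. Where the isotropy is finite, $\tK$ is quasi-isomorphic to a vector bundle of rank $n$, and $\Lambda^p\tK$ to its $p$-th exterior power. Put
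$$\CV=\tK\otimes f^*\CA^{-1},\qquad\CP=\tK^\vee\otimes\omega_{\tY}\otimes f^*\omega_Y^{-1},\qquad\CR=\Lambda^{n-1}\tK\otimes f^*\CA(-E).$$

Let $\xi_1,\dots,\xi_r$ be a basis of $\fg$. For a logarithmic vector field $v$ and a top degree logarithmic form $\alpha$, consider
$$v\otimes\alpha\otimes(\xi_1\wedge\dots\wedge\xi_r)\mapsto\iota_v\iota_{\xi_1}\cdots\iota_{\xi_r}\alpha .$$
The result is killed by every $\iota_\xi$, and it is zero if $v$ comes from $\fg$. So this is a map of complexes $\tK^\vee\otimes\omega_{\tY}(E)\otimes\det\fg\to\Lambda^{n-1}\tK$. Twisting by $f^*\CA(-E)$ we get a map
\begin{equation}\label{contract}
\CP\to\CR ,
\end{equation}
which is a quasi-isomorphism wherever the isotropy is finite. This includes $\tX'$ and $Y^\circ$. On $Y^\circ$ both sides are identified with $\KK^\vee$.

\begin{lemma}\label{weights}
For all $i$ and $s$,
$$H^i_{\tY\setminus\tX'}(\tY,\CR)^G=0\quad\text{and}\quad H^i(f^{-1}(Y_s),\CV)^G=H^i(f^{-1}(Y_s)\cap\tX',\CV)^G .$$
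\end{lemma}
\begin{proof}
We check the hypothesis of Theorem \ref{teleman}. Let $\Sigma,\lambda,z,\eta$ belong to a stratum of $\tY$ or of $f^{-1}(Y_s)$. Let $E_j$ be the components of $E$ through $z$, and let $a_j$ be the weight on the normal line of $E_j$. Let $H^0$ and $H^1$ be the cohomology of $\tK\otimes k(z)$.

The weights of $\Omega^1(\log E)$ at $z$ are those of $\Omega^1$ with each $-a_j$ replaced by $0$. By \eqref{normal} the differential of $\tK\otimes k(z)$ is surjective in positive weights. It follows that $H^1$ has no positive weights. It also follows that the weights of $N^\vee_{\Sigma,z}$ are the positive weights of $H^0$ together with the numbers $-a_j$ for $a_j<0$. If $\eta'$ is the sum of the positive weights of $H^0$, then
\begin{equation}\label{eta}
\eta=\eta'-\sum_{a_j<0}a_j .
\end{equation}

Consider $\CR$ on $\tY$. The cohomology of $\Lambda^{n-1}\tK\otimes k(z)$ is the sum of the spaces $\Lambda^{n-1-j}H^0\otimes\Sym^jH^1$, so its weights are at most $\eta'$. Let $w$ be the weight of $f^*\CA$ at $z$ and let $\delta_j\in[0,1]$ be the coefficient of $E_j$ in $\Delta$. Since $\CL_z$ has negative weight,
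$$w<\sum_j\delta_ja_j\le\sum_{a_j>0}a_j .$$
The weights on the cohomology of $\CR\otimes k(z)$ are therefore at most
$$\eta'+w-\sum_ja_j=\eta+w-\sum_{a_j>0}a_j<\eta .$$

Next consider $\CV$ on $f^{-1}(Y_s)$, whose semistable locus is given by Lemma \ref{resolution}(ii). Here $w=0$, because $s$ does not vanish. So we must show that the positive weights of $H^0$ are less than $\eta$. By \eqref{eta} this can fail only if $\Sigma$ has codimension $1$ and no $a_j$ is negative. But $\Sigma\subseteq f^{-1}(W)$ and $\codim W\ge2$. So a stratum of codimension $1$ coincides near $z$ with some $E_j$, and then $a_j<0$.
\end{proof}

\begin{proposition}\label{vanishing}
Suppose $X'$ has $1$-rational singularities, $\codim Z\ge3$ and $\codim\pi(F\cap X')\ge4$. Then $H^2_{f^{-1}(W)}(\tY,\CR)^G=0$.
\end{proposition}
\begin{proof}
Let $q\colon\tX'\to\tX$ be the quotient and $g\colon\tX\to X$ the induced projective birational morphism. Write $q^G_*$ for the invariant direct image. On $\tX'$ the complex $\CV$ is a vector bundle, and $\CR\simeq\CP=\CV^\vee\otimes\omega_{\tY}\otimes\det\fg$. By Luna's slice theorem, $[\tX'/G]$ is \'etale locally over $\tX$ the quotient of a smooth variety by a finite group. Its canonical bundle is $\omega_{\tY}\otimes\det\fg$. Duality for finite morphisms therefore gives $q^G_*\CR=R\sHom(q^G_*\CV,\omega_{\tX})$.

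The variety $X$ has rational singularities by \cite{Bo}, so it is Cohen--Macaulay. Put $\CK=Rg_*q^G_*\CV$. The first part of Lemma \ref{weights} and duality for $g$ give
$$H^2_{f^{-1}(W)}(\tY,\CR)^G=H^2_{g^{-1}(Z)}(\tX,q^G_*\CR)=\Ext^2_Z(\CK,\omega_X).$$
The second part of Lemma \ref{weights} gives
$$\CH^i(\CK)=\pi^G_*\bigl((R^if_*\tK\otimes\CA^{-1})|_{X'}\bigr).$$
Since $X'$ is $1$-rational, $Rf_*\tK$ is represented on $X'$ by $[f_*\Omega^1(\log E)\to\CO\otimes\fg^*]$. The cokernel of this map is a quotient of $Q$. Hence $\CH^i(\CK)=0$ for $i>1$, and $\CH^1(\CK)$ is supported on $\pi(F\cap X')$. Lemma \ref{depth}(ii) with $\CF=\omega_X$ completes the proof.
\end{proof}

\begin{lemma}\label{lift}
Let $V\subseteq Y$ be an invariant open set with $1$-rational singularities, and let $C\subseteq V$ be closed and invariant. For $i\le2$ there is a natural surjection
$$H^i_{f^{-1}(C)}(f^{-1}(V),\CP)^G\to\TT^i_C(V),$$
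compatible with the identification of $\CP$ and $\KK^\vee$ on $Y^\circ$.
\end{lemma}
\begin{proof}
By duality for $f$ the left side is $\Ext^i_C(Rf_*\tK,\CO_V)^G$. The map is induced by the pull-back $\KK\to Rf_*\tK$. On $V$ its cone $\mathcal C$ is the cone of $\LL_V\to f_*\Omega^1(\log E)$. On the smooth locus this last map is an isomorphism, since it is one in codimension $1$, the source is locally free and the target is torsion free. Thus $\mathcal C$ has no cohomology in positive degrees and is supported in codimension at least $4$. By Lemma \ref{depth}(i), $\Ext^{i+1}_C(\mathcal C,\CO_V)=0$ for $i\le2$.
\end{proof}

\subsection{Results}

\begin{theorem}\label{main}
Let $(X,Z,S,J)$ be an anticanonical $G$-quadruple such that $Y=\Spec S$ has $1$-rational singularities. If
\begin{itemize}
\item[\textup{(i)}] $Z$ has codimension at least $3$ in $X$,
\item[\textup{(ii)}] $\pi(F\cap X')$ has codimension at least $4$ in $X$,
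\end{itemize}
then $\TT^i_{F_a}\to\TT^i_W$ is bijective for $i\le2$. If in addition
\begin{itemize}
\item[\textup{(iii)}] $F_a$ has codimension at least $4$ in $Y$,
\end{itemize}
then $\Def^G_S\to\Def_X$ is an isomorphism. Condition \textup{(iii)} always holds if $G$ is a quasitorus.
\end{theorem}
\begin{proof}
Let $V=Y\setminus F_a$. Lemma \ref{torus} for $C=(W\cap V)\setminus Y^\circ$ shows that
\begin{equation}\label{inject}
\TT^i_W(V)\to\TT^i_W(Y^\circ)\quad\text{is injective for }i\le2 .
\end{equation}
On $Y^\circ$ the complex $\KK$ is a vector bundle, and $\codim W\ge2$. So both groups vanish for $i\le1$.

A class in $\TT^2_W$ lifts to $H^2_{f^{-1}(W)}(\tY,\CP)^G$ by Lemma \ref{lift}. By Proposition \ref{vanishing} the lift is killed by \eqref{contract}. That map is a quasi-isomorphism on $Y^\circ$, so the class restricts to zero on $Y^\circ$. By \eqref{inject} it restricts to zero on $V$. Hence for $i\le2$ the first group and the last map vanish in the exact sequence
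$$\TT^{i-1}_W(V)\to\TT^i_{F_a}\to\TT^i_W\to\TT^i_W(V).$$
This proves the first statement.

If (iii) holds, then $\TT^i_W=\TT^i_{F_a}=0$ for $i\le2$ by Lemma \ref{depth}(ii). Also $T^i_Z(X)=0$ for $i\le1$ by \eqref{depthineq}. So Theorem \ref{general} applies.
\end{proof}

To first order, and for complete intersections, $1$-rationality is needed only at the semistable points.

\begin{theorem}\label{semistable}
Let $(X,Z,S,J)$ be an anticanonical $G$-quadruple satisfying \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{main}. Suppose $X'$ has $1$-rational singularities and $\codim\Sing Y\ge4$. Then $(T^1_S)^G\simeq T^1_X$. If $\Def^G_S$ is unobstructed, for instance if $S$ is a complete intersection, then $\Def^G_S\to\Def_X$ is an isomorphism.
\end{theorem}
\begin{proof}
The injectivity \eqref{inject} still holds. Together with (iii) and Lemma \ref{depth}(ii) it shows that $\TT^i_W\to\TT^i_W(Y^\circ)$ is injective for $i\le2$. In particular $\TT^1_W=0$. By Theorem \ref{general}, $\phi^0$ is surjective and $\phi^1$ is injective.

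Let $\xi\in T^1_U$. By Lemma \ref{lift} with $C=V=U'$ it lifts to $H^1(f^{-1}(U'),\CP)^G$. By Proposition \ref{vanishing} the image of the lift under \eqref{contract} extends to $\tY$. So the restriction of $\xi$ to $U'\cap Y^\circ$ extends to $Y^\circ$. The boundary of $\xi$ in $\TT^2_W$ thus vanishes on $Y^\circ$, and hence is zero. By \eqref{ladder} the map $(T^1_S)^G\to T^1_U$ is surjective. Since $T^1_X\to T^1_U$ is injective, $\phi^1$ is surjective. Now apply Lemma \ref{standard}.
\end{proof}

\begin{remark}
We do not know whether unobstructedness is needed in the last statement of Theorem \ref{semistable}.
\end{remark}

The following examples show that the hypotheses of Theorem \ref{main} are sharp.

\begin{example}\emph{The three bounds.}
In each of the following cases $S$ is a polynomial ring and $X=\Spec S^G$ is a quadric cone, so the comparison morphism is not smooth. For $\{\pm1\}$ on $\mathbb A^2$ only (i) fails. For $\Gm$ on $\mathbb A^4$ with weights $(1,1,-1,-1)$ only (ii) fails. For $\SL_2$ on $2\times4$ matrices only (iii) fails. Each time the codimension is one less than required. The Cox construction of the Hirzebruch surface $\mathbb F_2$ shows that it is not enough for $-K_X$ to be nef and big.
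\end{example}

\begin{example}\emph{Condition \textup{(iii)} at unstable points.}
Let $Y$ be the space of triples $(v,c,y)$, where $v\in k^2$, $c$ is a binary cubic and $y\in k^3$. Let $G=\SL_2\times\Gm$, where $\SL_2$ fixes $y$ and $\Gm$ acts with weights $(6,-2,-1)$. By the classical theory of the binary cubic,
$$S'=S^{\SL_2}=k[C,H,T,D,y_1,y_2,y_3]/(T^2+4H^3-DC^2).$$
Here $C=c(v)$, the Hessian $H$, the Jacobian $T$ and the discriminant $D$ have degrees $16$, $8$, $12$ and $-8$. The weights of $\Gm$ on $Y$ sum to $1$, so the anticanonical semistable locus is $X'=\{(C,H,T)\ne0\}$. Its complement, where $v$ is zero or a multiple root of $c$, has codimension $2$. The isotropy on $X'$ is finite, and it is trivial where $y\ne0$. Thus (i) and (ii) hold, and $F_a$ does not meet $X'$.

Nevertheless $X$ is not rigid. It is also a quotient of an open subset of $\Spec S'$ by $\Gm$. For that quadruple $\codim W=2$ and $F$ is the origin, so $\TT^1_W=0$ and $(T^1_{S'})^{\Gm}\to T^1_X$ is injective. The monomial $CH$ has the degree of the equation and is not in the Jacobian ideal $(T,H^2,C^2,DC)$.
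\end{example}

\begin{example}\emph{Rational singularities do not suffice.}
Let $m\ge2$, $q_1=\sum_{j=1}^{2m}y_j^m$, $q_2=\sum_{j=1}^{2m}jy_j^m$ and
$$S=k[x_1,x_2,y_1,\dots,y_{2m},z]/(zx_2-q_1,\;zx_1+q_2).$$
Let $G=\Gm$ act with $\deg x_i=m$, $\deg y_j=-1$ and $\deg z=-2m$. Let $X=\Spec S^G$, which has dimension $2m$. Then $F$ is the origin, and we may take for $Z$ its image. The set $W=\{x=0\}\cup\{y=z=0\}$ has codimension $2$. The degrees of the variables and those of the equations have the same sum, so $\CA$ is trivial. The quadruple is anticanonical and satisfies (i), (ii) and (iii).

The singular locus of $Y$ is the plane $\{y=z=0\}$, of codimension $2m-1$. Near a point of it other than the origin, $Y$ is the hypersurface $\sum(x_1+jx_2)y_j^m=0$. This is a flat family of Fermat cones of degree $m$ involving at least $2m-1$ variables, so it has rational singularities by \cite{El}. For the positive grading $\deg y_j=2$, $\deg x_i=\deg z=m$, the $a$-invariant of $S$ is $-3m$. So the origin is rational too, by \cite{Fl}.

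There is an invariant derivation $\psi\colon S\to H^2_{(x_1,x_2)}(S)\subseteq H^2_W(S)$ with $\psi(z)=1/(x_1x_2)$ and $\psi(x_i)=\psi(y_j)=0$. It takes the non-zero value $y_1/(x_1x_2)$ on $y_1\,dz-2mz\,dy_1\in\Omega^h$. Since $\depth_Z\CO_X=2m$, it defines a non-zero element of $P$. Moreover $\Ext^4_S(Q,S)=0$, because $\depth_FS=2m+1$. As $S$ is a complete intersection, Theorem \ref{explicit} shows that $\Def^G_S\to\Def_X$ is not smooth. So in Theorem \ref{main} one cannot replace $1$-rational by rational singularities, however large the codimension of the singular locus.
\end{example}

\section{Applications to rigidity}\label{appsec}

\subsection{Quotients of smooth affine varieties}

\begin{corollary}\label{rigid}
Let $(X,Z,S,J)$ be an anticanonical $G$-quadruple with $S$ regular, $\codim Z\ge3$ and $\codim\pi(F\cap X')\ge4$. Then $T^1_X\simeq\TT^2_{F_a}$. In particular $X$ is rigid if $\codim F_a\ge4$.
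\end{corollary}
\begin{proof}
Since $X$ is Cohen--Macaulay, $T^1_X=T^1_U$ by Lemma \ref{depth}(i). Since $T^1_S=T^2_S=0$, the diagram \eqref{ladder} gives $T^1_U=\TT^2_W$. Now apply Theorem \ref{main}.
\end{proof}

In the Cox construction of a toric variety we have $\codim W\ge2$ and $F_a=\emptyset$. The set $Z$ is the singular locus and $\pi(F\cap X')$ is the non-simplicial locus. By Lemma \ref{fano}, the theorems of Altmann and Totaro are special cases of Corollary \ref{rigid}. For a general reductive group the corollary says that, under the same conditions, all first order deformations come from points with additive isotropy.

\subsection{Ordered points in projective space}
Let $d\ge1$ and $n\ge d+3$, and let $P^n_d=(\PP^d)^n/\!/\SL_{d+1}$ be the quotient for the symmetric linearization, see \cite{DO}. If $n$ and $d+1$ are coprime, it is a smooth quiver moduli space and its rigidity follows from \cite{BP}. Otherwise there are strictly semistable points.

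\begin{corollary}
The variety $P^n_d$ is rigid if and only if $n\ne6$.
\end{corollary}
\begin{proof}
We have $P^4_1=\PP^1$. The varieties $P^6_1\simeq P^6_3$ and $P^6_2$ are the Segre cubic and the double cover of $\PP^4$ branched along the Igusa quartic (\cite{DO}). They are singular and smoothable, so they are not rigid.

Let $n\ne4,6$ and put $m=d+1$ and $l=n-m$. The association isomorphism of \cite[Chapter III]{DO} exchanges $m$ and $l$. So we may assume $l\ge m$, and then $l\ge3$. Let $G=(\GL_m\times\Gm^n)/\Gm$ act on the space $Y$ of $m\times n$ matrices. The anticanonical character gives the symmetric linearization, and the action on the stable locus is free. We take this locus for $U'$.

A matrix is not stable precisely when $j$ of its columns lie in a subspace of dimension $i<m$, with $j\ge\max(1,in/m)$. This condition has codimension $(j-i)(m-i)$. The value $1$ would require $i=m-1$ and $j=m$, hence $m^2\ge(m-1)(m+3)$, which is false. So $\codim W\ge2$. The set $F_a$ consists of the matrices of rank less than $m$ and has codimension $l+1\ge4$.

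A point of $Z$ is represented by a direct sum of two semistable configurations, of types $(m_1,l_1)$ and $(m_2,l_2)$ with $m_1l_2=m_2l_1$. Such points form a set of codimension at least
$$(m-1)(l-1)-\sum_{i=1}^2(m_i-1)(l_i-1)=2m_1l_2-1 .$$
If $m_1l_2\le2$, then $n=(m_1+l_2)+(m_2+l_1)$ is $4$ or $6$. Hence $\codim Z\ge5$, and Corollary \ref{rigid} applies.
\end{proof}

\end{document}
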